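\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\cM{{\cal M}}
\def\oM{{\overline{\cal M}}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cS{{\cal S}}
\def\cP{{\cal P}}
\def\fS{{\mathfrak S}}
\def\fn{{\mathfrak n}}
\def\fk{{\mathfrak k}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\d{{\partial}}
\def\eps{{\varepsilon}}
\def\cl{{\rm cl}}
\def\gr{{\rm gr}}
\def\Sym{{\rm Sym}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\wD{{\widetilde D}}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
}

\title{Tautological relations and the cusp forms\\ of weights 18 and 22}
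\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bloch--Beilinson conjectures predict that the exterior product of two
homologically trivial cycles defined over a number field vanishes in the
rational Chow ring. We prove this for two tautological classes, on
$\oM_{2,14}$ and on $\oM_{2,18}$, attached to the cusp forms of weights 18
and~22.

Gluing the two classes gives a tautological relation of codimension~21 in the
Chow ring of $\oM_{4,31}$. It does not follow from Pixton's relations. It still
does not follow if one adds to them all products of two cohomological relations
of genus~2 with at most 31 marked points in total. In particular, Pixton's
conjecture cannot be repaired by adding the square of the recently discovered
relation on $\oM_{2,14}$. The results are unconditional.
\end{abstract}

\tableofcontents

\section{Introduction}

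\subsection{Pixton's conjecture}

We work over $\C$. Chow groups have rational coefficients.

The {\em strata algebra} $\cS_{g,n}$ is spanned by stable graphs decorated with
$\psi$- and $\kappa$-classes. Products, pull-backs and push-forwards are given
by the rules of~\cite{GraPan}. Pixton~\cite{Pixton} defined an ideal
$\cP_{g,n}\subset\cS_{g,n}$ and conjectured that it is the kernel of
$\cS_{g,n}\to A^*(\oM_{g,n})$.\footnote{We put no bound on the degrees of the
decorations. This changes nothing modulo $\cP_{g,n}$, because Pixton's relations
express every monomial of degree at least $\max(g,1)$ through the
boundary~\cite{CGJZ,ClaJan}.} His relations were proved in cohomology
in~\cite{PPZ} and in Chow in~\cite{Janda}.

Three recent papers bear on this conjecture. The preprint~\cite{OpenAI} gives a
counterexample in Chow, of genus $10^{60}$ with $3\binom{10^{60}}3$ marked
points. Canning, Kong, Pandharipande, Petersen, Pixton and Schmitt~\cite{CKPPPS}
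found a class $Q\in\cS_{2,14}\setminus\cP_{2,14}$ that vanishes in cohomology
and is expected to be nonzero in Chow. Finally, \cite{QQ} builds from $Q$ a
cohomological relation on $\oM_{4,27}$ outside $\cP_{4,27}$, and shows that it
holds in Chow if the Bloch--Beilinson conjecture is true.

This raises two questions. Can such vanishing be proved, even for a product of
two unrelated classes? And does the square of $Q$ account for everything that
Pixton's relations miss? We prove a case of the first and answer the second in
the negative.

\subsection{The results}

A {\em cohomological relation} is an element of a strata algebra whose
cohomology class is zero.

\begin{theorem}\label{Thm:product}
There are cohomological relations $Q_7\in\cS_{2,14}$ and $Q_9\in\cS_{2,18}$, of
degrees $9$ and $11$, neither of which lies in Pixton's ideal, such that
$$
Q_7\times Q_9=0\quad\mbox{in}\quad A^{20}(\oM_{2,14}\times\oM_{2,18}).
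$$
\end{theorem}

The class $Q_a$ is detected by the odd period polynomial of the cusp form of
weight $2a+4$ for $\SL_2(\Z)$.

To say in what sense this relation is new, we allow products of moduli spaces.
The strata algebra of a product is the tensor product of the strata algebras.
The {\em tautological operations} are the product and the exterior product with
any element of a strata algebra, integration over a factor, and the pull-back and
push-forward along the maps that relabel, forget or glue marked points. A
{\em consequence} of a set of classes is a linear combination of classes obtained
from them by tautological operations.

\begin{theorem}\label{Thm:main}
For all $g\geq4$ and $n\geq31$ there is an element of $\cS_{g,n}$ that vanishes
in $A^*(\oM_{g,n})$ and is not a consequence of the following classes, taken
together:

{\rm (i)} Pixton's relations on all moduli spaces;

{\rm (ii)} all products $x\otimes y$ of cohomological relations $x\in\cS_{2,m}$
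and $y\in\cS_{2,m'}$ with $m+m'\leq31$.

\noindent For $(g,n)=(4,31)$ this element has degree $21$.
\end{theorem}

The product $Q\otimes Q$ is of type~(ii).

We do not prove that $Q_7$ and $Q_9$ are nonzero in Chow, and we do not need it.
One expects similar relations for all pairs of cusp forms of weights congruent to
2 modulo~4, so that no finite set of relations would complete Pixton's. We do not
prove this either. Our method needs one factor with few marked points and two
weights that differ by at most~4.

\subsection{Plan of the proof}

\begin{enumerate}
\item A cohomology class at the infinity of $\cM_2$, with suitable coefficients,
defines a linear form on the boundary classes of $\oM_{2,2a}$. We extend it to a
form that kills Pixton's relations and all relations with fewer marked points
(Section~\ref{Sec:forms}).

\item We take a relation among boundary classes that holds in the Chow ring of
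$\oM_{2,4}$ and push it along the diagonal of $\oM_2\times\oM_2$. The result is a
decomposable tensor $Q_7\otimes Q_9$ (Section~\ref{Sec:product}).

\item The value of our two linear forms on this tensor is an integral at the
infinity of $\cM_2$. We express it through period polynomials and find that it is
not zero (Section~\ref{Sec:period}).
\end{enumerate}

The study of $\oM_{2,n}$ through local systems on $\cA_2$ follows Petersen and
Tommasi \cite{PetTom,Pet2}. The presentation of the tautological ring used in
Item~1 is that of Tavakol~\cite{Tav2}. Pushing a rational equivalence along a
diagonal to annihilate an exterior product is an idea familiar from the
nilpotence theorem of Voevodsky and Voisin \cite{Voevodsky,Voisin}. The use of a
product of two genus~2 relations to obtain a relation in genus~4 appears
in~\cite{QQ}. The computation in Item~3 resembles the proof of Haberland's
formula in~\cite{KohZag}.

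\section{Tautological classes in genus two}

\subsection{Boundary classes}

Write $X_n=\oM_{2,n}$ and $M=\cM_2$. Let $U_n\subset X_n$ be the preimage of $M$
and $D_n$ its complement. We also use finite sets $I$ as indices and often omit
forgetful pull-backs from the notation. The divisor $D_n$ is the image of
$$
\wD_n=\oM_{1,n+2}\ \sqcup\ \bigsqcup_I\,\oM_{1,I\cup\bullet}\times\oM_{1,I^c\cup\bullet}.
$$

\begin{definition}
The algebra $T_n$ is the quotient of $\cS_{2,n}$ by the span of the graphs that
carry a cohomological relation at a vertex of genus 0 or~1. The ideal
$B_n\subset T_n$ is spanned by the graphs with no vertex of genus~2. The ideal
$N_n\subset T_n$ is the kernel of $T_n\to H^*(X_n)$.
\end{definition}

There is a class map $\cl:B_n\to H^*_{D_n}(X_n)\cong H_*(D_n)$. It is
$T_n$-linear and commutes with forgetful maps and with the gluing of rational
tails.

\begin{lemma}\label{Lem:boundary}
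The map $\cS_{2,n}\to A^*(X_n)$ factors through $T_n$. For $n\leq19$ the map
$\cl$ is an isomorphism onto $\bigoplus_kW_{2k}H^{2k}_{D_n}(X_n)$. In particular,
$B_nN_n=0$ for $n\leq19$.
\end{lemma}

\paragraph{Proof.} In genus 0 and 1 the tautological Chow ring maps
isomorphically onto the even cohomology \cite{Keel,Pet1}. This gives the first
claim. The space $\oM_{1,k}$ has no odd cohomology for $k\leq10$. So for
$n\leq19$ the even cohomology of every product of moduli spaces that parametrizes
a stratum of $D_n$ is tautological. By Deligne's weight spectral sequence,
$W_{2k}H^{2k}_{D_n}(X_n)$ is the quotient of $H^{2k-2}(\wD_n)$ by the graph
automorphisms and by the identifications coming from strata of codimension~2. The
surjection $H^{\rm even}(\wD_n)\to B_n$ respects these identifications, and hence
induces an inverse of $\cl$. \qed

\bigskip

For $|S|\geq2$ let $\delta_S$ be the divisor of curves on which the points of $S$
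form a rational tail. Let $\kappa_j$, $K_i$ and $\Delta_{ij}$ be the pull-backs of
$\kappa_j$ from $X_0$, of $\psi_i$ from $X_{\{i\}}$, and of $\delta_{\{i,j\}}$
from $X_{\{i,j\}}$. The rules of the strata algebra and the genus~0 relations show
that $T_n/B_n$ is generated by the $\kappa_j$, $K_i$ and $\delta_S$. They also
give the following identities in $T_n$:
\begin{equation}\label{Eq:FM}
\begin{gathered}
\delta_S\delta_{S'}=0\ \mbox{ unless $S,S'$ are nested or disjoint},\qquad
\Delta_{ij}=\sum_{S\ni i,j}\delta_S,\\
\delta_S(K_i-K_j)=\delta_S(\Delta_{ij}+K_i)=\delta_S(\Delta_{ik}-\Delta_{jk})=0
\quad(i,j\in S).
\end{gathered}
\end{equation}

Let $N^m_n\subset N_n$ be the ideal generated by $\ker\cl$ and by the pull-backs
of all $N_I$ with $|I|\leq m$.

\begin{lemma}\label{Lem:stable}
For fixed $m$, the ideals $N^m_n$ are stable under forgetful pull-backs and
push-forwards. For a gluing map $\xi:X_{n'}\times\oM_{0,S\cup\bullet}\to X_n$, the
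maps $\xi^*$ and $\xi_*$ send $N^m_n$ and
$N^m_{n'}\otimes H^*(\oM_{0,S\cup\bullet})$ into each other.
\end{lemma}

\paragraph{Proof.} These operations preserve $\ker\cl$, and the claim on forgetful
pull-backs is clear. Let $x\in N_I$ with $|I|\leq m$. By the K\"unneth formula,
$\xi^*x$ is a sum of terms $x'\otimes\beta$ with $x'\in N_{I'}$ and $|I'|\leq m$.
Conversely, the projection $X_{n'}\times\oM_{0,S\cup\bullet}\to X_{I'}$ is $\xi$
followed by a forgetful map, in which any chosen point of $S$ stands for the node.
The projection formula then gives the claim on $\xi_*$.

Let $\pi$ forget the point $n+1$, and consider $\pi_*(tx)$ for $t\in T_{n+1}$. If
$n+1\notin I$, use the projection formula. Otherwise there are three cases to
consider. If $t\in B_{n+1}$, then $tx\in\ker\cl$. If $t$ is a multiple of
$\delta_S$ with $n+1\in S$, the previous paragraph rewrites $tx$ through sets $I'$
that do not contain $n+1$. If $t=K_{n+1}^j\pi^*t'$, then $\pi_*(tx)$ is $t'$ times
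the pull-back of an element of $N_{I\setminus\{n+1\}}$. \qed

\begin{lemma}\label{Lem:three}
For $s\geq3$, the Young diagram of every irreducible $\fS_s$-submodule of
$H^*(\oM_{0,s+1})$ has at least three columns.
\end{lemma}

\paragraph{Proof.} The space $\oM_{0,s+1}$ is an equivariant iterated blow-up of
${\mathbb P}(\C^s/\C)$. Its exceptional divisors are the $\delta_S$ with
$3\leq|S|<s$. So its cohomology is spanned by invariant classes and by
push-forwards from these divisors. The group $\fS_S$ acts on $\delta_S$ through the
factor $\oM_{0,S\cup\bullet}$. We conclude by induction and the branching rule.
\qed

\subsection{Local systems}

Let $\cC\to M$ be the universal curve and $H$ the local system of its first
cohomology groups. Let $V_a\subset H^{\otimes2a}$ be a copy of the irreducible
$\Sp_4$-local system of highest weight $(a,a)$. It has Hodge weight $2a$, and it
does not occur in $H^{\otimes k}$ for $k<2a$. The system $V_1$ is orthogonal of
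rank~5, and $V_a$ is the harmonic part of $\Sym^aV_1$.

We have $M=\cA_2\setminus\Pi$, where $\Pi=\Sym^2\cA_1$ is the divisor of products
of elliptic curves. Up to Tate twists, the restriction of $V_a$ to
$\cA_1\times\cA_1$ is
\begin{equation}\label{Eq:branch}
\bigoplus_{c=0}^a\Sym^c\boxtimes\Sym^c .
\end{equation}
Let $v\in V_1$ be a unit vector fixed by $\SL_2\times\SL_2$. The harmonic part
$v_2$ of $v^2$ spans $H^0(\Pi,V_2)$.

We need the following part of Petersen's computation \cite[Theorem~2.1 and
Remark~2.2]{Pet2}. Here $s_k$ is the dimension of the space of cusp forms of
weight $k$ for $\SL_2(\Z)$. The last statement uses the fact that the Siegel cusp
forms of weights 10 and 12 are Saito--Kurokawa lifts.

\begin{proposition}{\rm \cite{Pet2}}
Let $a\geq1$. Then $H^1(\cA_2,V_a)=0$. The dimension of $H^2(\cA_2,V_a)$ is
$s_{2a+4}$ for even $a$ and $0$ for odd $a$. For $a=7,9$ the group
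$H^3_c(\cA_2,V_a)$ has weights at most $2a+3$, its piece of weight $2a+2$ has
dimension $1$, and its piece of weight $2a+3$ has Hodge types $(2a+3,0)$ and
$(0,2a+3)$.
\end{proposition}

\begin{corollary}\label{Cor:M}
{\rm (i)} $H^2(M,V_a)=0$ for odd $a$.

{\rm (ii)} There is a class $\rho\in H^1(M,V_2)$ of weight $6$ with residue $v_2$
along $\Pi$.

{\rm (iii)} For $a=7,9$ the statements on $H^3_c(\cA_2,V_a)$ also hold for
$H^3_c(M,V_a)$.
\end{corollary}

\paragraph{Proof.} By (\ref{Eq:branch}) we have $H^1(\Pi,V_a)=0$, and dually
$H^3_c(\Pi,V_a)=0$. For $a\leq9$ the group $H^2_c(\Pi,V_a)$ has weights at most
$2a$, because there are no cusp forms of weight less than 12. Now use $s_8=0$ and
the exact sequences of the pair $(\cA_2,\Pi)$. \qed

\bigskip

The hyperelliptic involution kills the cohomology of $M$ with coefficients in odd
tensor powers of $H$. Hence there is a unique class $h\in H^1(\cC,H)$ that
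restricts to the identity tensor on each fiber. Put $o_i=K_i/2$ and
$b_{ij}=\Delta_{ij}-o_i-o_j$. Every class on the fiber power $\cC^n$ is uniquely a
sum of terms
\begin{equation}\label{Eq:Leray}
\eta_{S,S'}\cdot\prod_{i\in S}h_i\prod_{j\in S'}o_j,\qquad
\eta_{S,S'}\in H^*(M,H^{\otimes S}),\quad S\cap S'=\emptyset,
\end{equation}
where the coefficients are contracted with the symplectic form $\Omega$. On
$\cC^n$ we have
\begin{equation}\label{Eq:h}
o_i^2=0,\qquad o_ih_i=0,\qquad h_i\otimes h_i=\pm\Omega\,o_i,\qquad
b_{ij}=\pm\Omega(h_i,h_j).
\end{equation}
Indeed, these identities hold on the fibers. The coefficients of the possible
corrections lie in $H^{>0}(M,\Q)$, in the cohomology of odd tensor powers of $H$,
or in $H^2(M,\Lambda^2H)$. All these groups vanish, the last one by
Corollary~\ref{Cor:M}(i). Thus a polynomial in the $o_i$ and $b_{ij}$ that vanishes
on a fiber vanishes in $H^*(\cC^n)$.

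\subsection{Cohomology at infinity}

Let $H^*(\d M,V)$ be the direct limit of the groups $H^*(M\setminus K,V)$ over
compact sets $K$. Define $H^*(\d U_n)$ in the same way. These groups carry mixed
Hodge structures~\cite{Saito}, and there are exact sequences
$$
H^k(M,V)\to H^k(\d M,V)\stackrel{\delta}\to H^{k+1}_c(M,V),
$$
$$
H^k(D_n)\to H^k(\d U_n)\to H^{k+1}_{D_n}(X_n).
$$
Denote by $\d:H^k(U_n)\to H^{k+1}_{D_n}(X_n)$ the connecting map. For
$\omega\in H^*(D_n)$ and $\eta\in H^*(U_n)$ we have
\begin{equation}\label{Eq:dual}
\langle\omega,\d\eta\rangle=\pm\int_{U_n}\delta(\omega|_{\d U_n})\,\eta .
\end{equation}
We use real coefficients whenever differential forms are involved.

\section{Linear forms that vanish on Pixton's relations}
\label{Sec:forms}

In this section $a$ is 7 or 9 and $n=2a$. Let $\eps\in\Q[\fS_n]$ be the central
idempotent of the Young diagram with $a$ rows of length~2. Fix
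$W\in H^2(\d M,V_a)$.

\begin{lemma}\label{Lem:lift}
The class $W\cdot h_1\cdots h_n\in H^{n+2}(\d U_n)$ is the restriction of a class
$\omega\in\eps H^{n+2}(D_n)$.
\end{lemma}

\paragraph{Proof.} The obstruction is the image of $W$ under a morphism of mixed
Hodge structures $H^2(\d M,V_a)\to H^{n+3}_{D_n}(X_n)$. By Corollary~\ref{Cor:M}
the source embeds in $H^3_c(M,V_a)$. So it has weights at most $n+3$, and its piece
of weight $n+3$ has types $(n+3,0)$ and $(0,n+3)$. The target has weights at least
$n+3$. Its piece of weight $n+3$ is a quotient of $H^{n+1}(\wD_n)(-1)$, which does
not contain these types. Hence the morphism is zero. The classes $h_i$ are odd, so
Schur--Weyl duality shows that $\eps$ fixes $W\cdot h_1\cdots h_n$. We may
therefore apply $\eps$ to any lift. \qed

\bigskip

Put $w(b)=\langle\omega,\cl(b)\rangle$ for $b\in B_n$. Then $w(\eps b)=w(b)$. Let
$N'\subset T_n$ be the ideal generated by $N_n^{n-1}$ and by the
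$\fS_n$-invariant elements of $N_n$.

\begin{proposition}\label{Prop:form}
The form $w$ extends to a linear form on $T_n$ that vanishes on $N'$. The ideal
$N'$ contains the image of $\cP_{2,n}$.
\end{proposition}

\paragraph{Proof.} By \cite[Proposition~2]{Pixton}, the ideal $\cP_{2,n}$ is
generated by $\fS_n$-invariant relations, by forgetful pull-backs of relations,
and by gluing push-forwards of relations. Together with Lemma~\ref{Lem:stable} this
gives the second claim. For the first one we must show that $w(N'\cap B_n)=0$.

\medskip
{\bf 1.} Let $Z\subset B_n$ be the ideal generated by the $N_I\cap B_I$ with
$|I|<n$ and by the invariant elements of $N_n\cap B_n$. We claim that $w(Z)=0$.

For a generator $b$ write $\cl(b)=\d\eta$ with $\eta\in H^*(U_I)$. If $b$ is
invariant, choose $\eta$ invariant. For $t\in T_n$, Equation~(\ref{Eq:dual}) gives
$$
w(tb)=\pm\int_{U_n}\delta W\cdot h_1\cdots h_n\cdot t\,\eta .
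$$
By (\ref{Eq:h}) we have $h^{\otimes3}=0$. So $h_1\cdots h_n$ vanishes on $\delta_S$
for $|S|\geq3$. Modulo these divisors, $t$ is a polynomial in the $o_i$ and
$b_{ij}$, and $\eta$ comes from $\cC^I$. Expand $\eta$ as in (\ref{Eq:Leray}) and
integrate over the fibers using (\ref{Eq:h}). We get a sum of terms
$\int_M\varphi(\delta W)\,\eta_{S,S'}$, where $\varphi:V_a\to H^{\otimes S}$ is a
morphism of local systems. If $|S|<n$, then $\varphi=0$. If $|S|=n$, then $\eta$ is
invariant, so $\eta_{S,S'}$ has coefficients in $\Lambda^nH=0$.

\medskip
{\bf 2.} Let $A_n$ be the polynomial ring in the symbols $\kappa_j,o_i,b_{ij}$. It
maps to $T_n$. Fix a smooth curve $C$ of genus~2 and let $\fk_n$ be the kernel of
the surjection $A_n\to H^*(C^n)^{\Sp_4}$. This ideal contains
\begin{equation}\label{Eq:Groebner}
\kappa_j,\quad o_i^2,\quad o_ib_{ij},\quad b_{ij}^2+4o_io_j,\quad
b_{ij}b_{ik}-o_ib_{jk},\quad \sum b_{\cdot\cdot}b_{\cdot\cdot}b_{\cdot\cdot},
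\end{equation}
where the last sum runs over the 15 perfect matchings of six given indices.

Order the monomials by degree, then by the number of factors $b$, then by the sum
of $(j-i)^2$ over the factors $b_{ij}$, then lexicographically. The leading term of
the last sum is the matching with three nested arcs. A monomial divisible by no
leading term is a product of factors $o_i$, $b_{jk}$ with disjoint indices and no
three nested arcs. The number of perfect matchings of $2k$ points with no three
nested arcs equals $\dim(H^{\otimes2k})^{\Sp_4}$, since both numbers count
oscillating tableaux with at most two rows \cite{Sundaram,CDDSY}. Hence
(\ref{Eq:Groebner}) is a Gr\"obner basis of $\fk_n$.

Each element of this basis involves at most six indices, all of which occur in its
leading term. By Schreyer's theorem, the syzygies among these elements are
generated by syzygies that involve at most 12 indices.

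Let $p\in\fk_I$ with $|I|<n$. Its cohomology class vanishes on $U_I$. By
Lemma~\ref{Lem:boundary} there is $\beta\in B_I$ with $p-\beta\in N_I$, and the
class $\lambda(p)$ of $p-\beta$ in $T_n/Z$ does not depend on $\beta$. Since
$12<n$, these classes satisfy all the syzygies. So $\lambda$ extends to an
$A_n$-linear, $\fS_n$-equivariant map
$$
\lambda:\fk_n\to N_n/Z,\qquad \lambda(p)\equiv p\pmod{B_n}.
$$

\medskip
{\bf 3.} We claim that $N'/Z\subset T_n\lambda(\fk_n)$.

The fiber of $U_I\to M$ is the Fulton--MacPherson space $C[I]$. By
\cite{FulMac,Pet3}, its cohomology is generated over $H^*(C^I)$ by the $\delta_S$.
The relations are the first line of (\ref{Eq:FM}) and $J_S\delta_S=0$, where $J_S$
is the kernel of the restriction to the diagonal of $S$. The invariant part of
$J_S$ is generated by the classes $K_i-K_j$, $\Delta_{ij}+K_i$,
$\Delta_{ik}-\Delta_{jk}$ with $i,j\in S$. Indeed, modulo these classes all indices
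of $S$ but one can be eliminated. Taking $\Sp_4$-invariants and comparing with
(\ref{Eq:FM}), we see that $T_I/(B_I+T_I\fk_I)$ injects into $H^*(C[I])$.

Therefore $N_I$ is contained, modulo $Z$, in $T_n\lambda(\fk_n)+N_I\cap B_I$. For
$|I|<n$ this proves the claim. For $|I|=n$ we average over $\fS_n$.

\medskip
{\bf 4.} Now let $x\in N'\cap B_n$. The algebra $T_n$ is the sum of the image of
$A_n$, of $B_n$, and of the ideal generated by the $\delta_S$ with $|S|\geq3$. By
Lemma~\ref{Lem:three}, $\eps$ kills this ideal. Also $B_nN_n=0$. So Step~3 gives
$\eps x=\lambda(p)$ modulo $Z$, with $p\in\eps\fk_n$. The image of $p$ in $T_n/B_n$
is zero.

Let ${\mathfrak d}\subset\fk_n$ be the ideal generated by the products of
$\Delta_{ij}$ with $K_i-K_j$, with $\Delta_{ij}+K_i$, and with
$\Delta_{ik}-\Delta_{jk}$. These products vanish in $T_n$ by (\ref{Eq:FM}), so
$\lambda({\mathfrak d})=0$. The ring $A_n/{\mathfrak d}$ is spanned by products of a
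$\kappa$-monomial, the diagonal of a set partition, and a power of $K$ for each
block. The idempotent $\eps$ kills such a product if some block has three or more
elements.

The remaining products are linearly independent in $T_n/B_n$. To see this, discard
the graphs that have a tail with three or more marked points. The other graphs,
with decorations on the genus~2 vertex only, are subject to no relation. Our
products are expressed through them by a triangular matrix. It follows that
$p\in{\mathfrak d}$. Hence $\eps x\in Z$, and $w(x)=0$ by Step~1. \qed

\section{The product relation}
\label{Sec:product}

\subsection{A K\"unneth decomposition}

From now on $\eps$ is the idempotent for $a=7$.

\begin{lemma}\label{Lem:Kunneth}
In $A_*(\wD_{14}\times\wD_{14})$ the diagonal satisfies
$(\eps\times1)[\Delta]=\sum x_i\times y_i$, with tautological classes $x_i$ and
$y_i$.
\end{lemma}

\paragraph{Proof.} We show that for every quotient stack $Y$ of finite type the
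group $\eps A_*(\wD_{14}\times Y)$ is contained in the span of the products of
tautological classes with classes on $Y$. Since
$(\eps\times1)[\Delta]=(\eps\times\eps)[\Delta]$, the cases $Y=\wD_{14}$ and
$Y=\mbox{point}$ then give the lemma.

By Lemma~\ref{Lem:three}, $\eps$ kills all classes supported on $\delta_S\times Y$
with $|S|\geq3$. By excision it remains to treat the open strata that have no such
tail. We do this one vertex at a time. A vertex of genus~0 contributes an open
subset of an affine space and causes no difficulty.

Consider a vertex of genus~1. It carries $s$ of the 14 marked points and $p$ tails
with two marked points. It also carries one or two other half-edges, which lead to
the branches of the distinguished node. Take one of these as the origin. The moduli
space of the vertex becomes an open subset of the fiber power ${\cal E}^{s+p}$ or
${\cal E}^{s+p+1}$ of the universal elliptic curve.

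A polynomial in the classes of the diagonals and zero sections that vanishes on a
fiber vanishes in Chow~\cite{Tav1}. Hence the decomposition of the cohomology of
the fiber under $\SL_2\times\fS_s$ lifts to relative Chow motives. The summands are
Tate twists of symmetric powers $\Sym^k$ of $h^1({\cal E})$, and they are identified
with summands of $h({\cal E}^k)$ by tautological correspondences.

The transpositions on the $p$ tails act trivially on the stratum. By Pieri's rule,
only the representations of $\fS_s$ with at most $7-p$ rows survive $\eps$. On the
other hand, every representation of $\fS_s$ that accompanies $\Sym^k$ in the
cohomology of the $s$-th power of an elliptic curve has at least $k$ rows. So we
only need the summands with $k\leq(7-p)+p+1=8$.

For $k\leq9$ the group $A_*(\oM_{1,k+1}\times Y)$ is spanned by products of
tautological classes with classes on $Y$ \cite{Belorousski,CanLar}. The same follows
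for ${\cal E}^k$, which is the proper image of an open subset of $\oM_{1,k+1}$.
\qed

\subsection{Pushing a relation along the diagonal}

The class $\d(\rho\cdot h_1h_2h_3h_4)\in H^6_{D_4}(X_4)$ has weight~6. By
Lemma~\ref{Lem:boundary} it equals $\cl(r)$ for some $r\in B_4$, and $r$ is a
cohomological relation. Canning and Larson~\cite{CanLar} proved that the cycle class
map of $\oM_{2,n}$ is an isomorphism for $n\leq9$. Hence
\begin{equation}\label{Eq:r}
r=0\quad\mbox{in}\quad A^3(X_4).
\end{equation}

There is an invariant trilinear form $V_7\otimes V_9\otimes V_2\to\Q$. It sends
$(x,y,z)$ to the scalar product of $xz$ and $y$ in $\Sym^9V_1$. Using it, put
$$
c(W,W')=\int_M\delta(W\cup W')\cup\rho
$$
for $W\in H^i(\d M,V_7)$ and $W'\in H^{4-i}(\d M,V_9)$. The next statement is proved
in Section~\ref{Sec:period}.

\begin{proposition}\label{Prop:period}
There are $W\in H^2(\d M,V_7)$ and $W'\in H^2(\d M,V_9)$ with $c(W,W')\neq0$.
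\end{proposition}

\paragraph{Proof of Theorem~\ref{Thm:product}.}
View the trilinear form as an invariant tensor in
$H^{\otimes14}\otimes H^{\otimes18}\otimes H^{\otimes4}$. By invariant theory and
(\ref{Eq:h}), its contraction with $h_1\cdots h_{36}$ is a polynomial $\gamma$ in the
$b_{ij}$. Let $f_1,f_2,f_3$ be the forgetful maps from $X_{36}$ to $X_{14}$,
$X_{18}$, $X_4$. Represent $\gamma\cdot f_3^*r\in B_{36}$ by a tautological class
$\widetilde r$ on $\wD_{36}$.

The maps $f_i$ lift to the spaces $\wD$. By Lemma~\ref{Lem:Kunneth},
$$
(\eps\times1)(f_1,f_2)_*\widetilde r=\sum x_i\times f_{2*}(\widetilde r\cdot f_1^*y_i).
$$
All the factors on the right are tautological. They define a tensor
$L\in B_{14}\otimes B_{18}$. By (\ref{Eq:r}), the class of $L$ in
$A^*(X_{14}\times X_{18})$ is zero.

Let $\omega\in H^{2a+i}(D_{2a})$. Restrict it to $\d U_{2a}$, multiply by
$h_1\otimes\dots\otimes h_{2a}$, integrate over the fibers and project to $V_a$. Call
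the result $\omega^V\in H^i(\d M,V_a)$. For $a=7$ we have $(\eps\omega)^V=\omega^V$.
Apply (\ref{Eq:dual}) on $U_{36}$ and integrate over the fibers of $U_{36}\to M$. We
obtain
\begin{equation}\label{Eq:L}
\langle\omega\otimes\omega',\cl(L)\rangle=\pm\,c(\omega^V,\omega'^V)
\end{equation}
for all $\omega\in H^*(D_{14})$ and $\omega'\in H^*(D_{18})$.

Take $W,W'$ as in Proposition~\ref{Prop:period}, and let $w,w'$ be the linear forms
of Proposition~\ref{Prop:form}. The lift in Lemma~\ref{Lem:lift} satisfies
$\omega^V=\pm W$. Therefore
\begin{equation}\label{Eq:nonzero}
(w\otimes w')(L)\neq0 .
\end{equation}

Next we show that $L$ is decomposable. By Lemma~\ref{Lem:boundary} it is determined
by the numbers (\ref{Eq:L}) with $\omega,\omega'$ of even degree. We have
$H^0(\d M,V_a)=0$, because $M$ is an affine threefold and $V_a$ has no invariants. So
only $i=2$ contributes, and $L$ has bidegree $(9,11)$. Classes of weight less than
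their degree vanish on algebraic cycles. By strictness, (\ref{Eq:L}) thus depends
only on the image of $\omega^V$ in $\gr^W_{16}H^2(\d M,V_7)$. This space has
dimension at most~1 by Corollary~\ref{Cor:M}. Hence $L=Q_7\otimes Q_9$.

If $\omega\in H^{2a+2}(D_{2a})$ extends to $X_{2a}$, then $\omega^V$ comes from
$H^2(M,V_a)=0$. By (\ref{Eq:L}), $Q_7$ and $Q_9$ are cohomological relations. By
(\ref{Eq:nonzero}) and Proposition~\ref{Prop:form}, neither lies in Pixton's ideal.
\qed

\subsection{Gluing}

\paragraph{Proof of Theorem~\ref{Thm:main}.}
{\bf 1.} We first show that $L$ is not a consequence of the classes (i) and~(ii). On
any product of moduli spaces, let $J$ be the span of the decorated graphs of the
following three kinds:
\begin{itemize}
\item some vertex carries an element of Pixton's ideal;
\item some vertex of genus at most 1 carries a cohomological relation;
\item two vertices of genus 2 carry elements of $N^m$ and $N^{m'}$, with
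$m+m'\leq31$.
\end{itemize}
These subspaces contain the classes (i) and (ii), and they are stable under the
tautological operations. For the first kind this is \cite[Proposition~1]{Pixton}. For
the second it follows from the K\"unneth formula. For the third it follows from
Lemma~\ref{Lem:stable}, unless a distinguished vertex degenerates into a graph with no
vertex of genus~2. In that case we get graphs of the second kind. Integration over a
factor that contains a distinguished vertex gives zero.

On $X_{14}\times X_{18}$, a graph of the third kind lies in
$N^m_{14}\otimes N^{m'}_{18}$, where $m\leq13$ or $m'\leq17$. So $w\otimes w'$
vanishes on all of $J$ by Proposition~\ref{Prop:form}. By (\ref{Eq:nonzero}),
$L\notin J$.

\medskip
{\bf 2.} Let $\pi:X_{15}\to X_{14}$ forget the last point, and let
$\xi:X_{15}\times X_{18}\to\oM_{4,31}$ glue the last points. The class
$$
\Lambda=\xi_*(\pi^*Q_7\otimes Q_9)\in\cS_{4,31}
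$$
has degree 21 and vanishes in Chow by Theorem~\ref{Thm:product}. A stable curve has at
most one node of the type created by $\xi$. Hence $\xi^*\xi_*$ is the multiplication
by $-\psi_{15}\otimes1-1\otimes\psi_{18}$, and
$$
(\pi\times1)_*\,\xi^*\Lambda=-16\,L .
$$
Thus $\Lambda\notin J$.

\medskip
{\bf 3.} To add a marked point, pull the class back. The original class is recovered,
up to a nonzero factor, by multiplying by the new $\psi$-class and pushing forward. To
increase the genus by $k$, glue the fundamental class of $\oM_{k,2}$ at a marked point.
The original class is recovered, again up to a nonzero factor, by pulling back and
integrating against $\psi^{3k-2}$ over $\oM_{k,2}$. In both cases the new class
vanishes in Chow and lies outside $J$. \qed

\section{A computation with period polynomials}
\label{Sec:period}

In this section we prove Proposition~\ref{Prop:period}.

\subsection{The Siegel cusp}

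Write a point of the Siegel upper half-space as $z=x+iy$. The form $y$, taken up to
scaling, is a point $\tau$ of the upper half-plane $\HH$. Diagonal forms correspond to
the geodesic $\ell$ from $0$ to $\infty$, and $y_{11}/y_{22}\to\infty$ at the cusp
$\infty$.

Let $\tau$ stay in a compact subset of $\GL_2(\Z)\backslash\HH$ and let $\det y$ be
large. By reduction theory, the corresponding part of $\cA_2$ is a bundle whose fiber
is the torus ${\mathbb T}^3$ of matrices $x$ modulo integers. In this part, $\Pi$ is
given by $\tau\in\ell$ and $x\in{\mathbb T}^2=\{x_{12}=0\}$.

Let $\fn$ be the Lie algebra of translations in $x$. Then
$H^*({\mathbb T}^3,V_a)=H^*(\fn,V_a)$. Write
$V_1=\langle e_+\rangle\oplus E\oplus\langle e_-\rangle$ with $e_\pm$ isotropic. We can
identify $\fn$ with $E$ in such a way that $x\in E$ acts by
$$
e_-\mapsto x,\qquad u\mapsto-\langle x,u\rangle e_+\quad(u\in E),\qquad e_+\mapsto0 .
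$$
The translations of $x_{11}$ and $x_{22}$ correspond to isotropic vectors $n_1,n_2$,
and that of $x_{12}$ to a multiple of $v$.

For a harmonic element $u\in\Sym^{a+1}E$, the contraction $x\mapsto\d_xu\in V_a$ is a
cocycle. By Kostant's theorem these cocycles map isomorphically onto $H^1(\fn,V_a)$.
Denote by $\eta_u$ the corresponding closed 1-form on ${\mathbb T}^3$.

We identify the harmonic elements with polynomials in $t$ of degree at most $2a+2$, so
that $(t-\tau)^{2a+2}$ corresponds to a power of the isotropic vector of the cusp
$\tau$. In particular, $1$ corresponds to $n_1^{a+1}$. The elements
$\tau\mapsto\tau-1$, $-\bar\tau$, $1/\bar\tau$ of $\GL_2(\Z)$ act on cocycles by
sending $R(t)$ to
$$
R(t+1),\qquad(-1)^aR(-t),\qquad(-1)^at^{2a+2}R(1/t).
$$

For polynomials $F,F',P$ of degrees at most $16,20,6$, put
\begin{equation}\label{Eq:B}
\Phi_P(F,F')=\sum_m(-1)^m\binom{20}m^{-1}
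\Bigl[8F\frac{dP}{dt}-3\frac{dF}{dt}P\Bigr]_m\,[F']_{20-m},
\end{equation}
where $[\ ]_m$ is the coefficient of $t^m$. Up to a scalar, this is the only
$\SL_2$-invariant trilinear form on these spaces.

\begin{lemma}\label{Lem:cup}
The cup product
$H^1(\fn,V_7)\otimes H^1(\fn,V_9)\otimes H^1(\fn,V_2)\to H^3(\fn)$ is a nonzero
multiple of $\Phi$. The class of $v_2\,dx_{12}$ is a nonzero multiple of $t^3$.
\end{lemma}

\paragraph{Proof.} The cup product is $\SL_2$-invariant, and $v_2\,dx_{12}$ is fixed by
the diagonal torus of $\SL_2$. So it suffices to find $u,u'$ such that the product of
$\eta_u$, $\eta_{u'}$ and $v_2\,dx_{12}$ is not zero. Take $u=n_1^8$, and let $u'$ be
the harmonic element of the form $n_2^8v^2+\mbox{const}\cdot n_1n_2^9$. Since
$\d_{n_1}u=0$, the product is a nonzero multiple of the scalar product of $n_1^7v^2$
and $\d_{n_1}u'$. This scalar product is not zero. \qed

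\begin{lemma}\label{Lem:rho}
For $\tau$ inside the ideal triangle with vertices $-1,0,\infty$, the restriction of
$\rho$ to ${\mathbb T}^3$ is a nonzero multiple of $P=t^2(t+1)^2$.
\end{lemma}

\paragraph{Proof.} The tori over the interior of the triangle do not meet $\Pi$. So the
restriction is a constant sextic $P_0$, fixed by the symmetries of the triangle. Such a
sextic is a linear combination of $P$ and $(t^2+t+1)^3$. On the other side of $\ell$ the
restriction is $P_0(-t)$. The jump across $\ell$ is given by the residue of $\rho$, that
is, by $v_2\,dx_{12}$. Hence $P_0(t)-P_0(-t)$ is a nonzero multiple of $t^3$. This
forces $P_0$ to be a nonzero multiple of $P$. \qed

\subsection{The classes $W$ and $W'$}

Let $a$ be odd, and let $R$ be an odd polynomial of degree less than $2a+2$ such that
\begin{equation}\label{Eq:Lewis}
R(t)=t^{2a+2}R(1/t),\qquad R(t)=R(t+1)+t^{2a+2}R(1+1/t).
\end{equation}
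These are Manin's relations for a $\GL_2(\Z)$-equivariant modular symbol with value $R$
on $\ell$. So there is a smooth function $F$ on $\HH$, with polynomial values and
constant near each cusp, such that $dF$ is equivariant and
$$
F(0)=0,\qquad F(\infty)=R,\qquad F(-1)=R(t)-R(t+1).
$$
On $\ell$ the values of $F$ are odd polynomials.

Multiply the closed 2-form $d\eta_F$ by a function of $\det y$ that vanishes up to a
large value and equals 1 near infinity. We get a $V_a$-valued form $W_0$ on $\cA_2$, and
$dW_0$ has compact support. Next we correct it along $\Pi$.

Let $R^0$ be the sum of the terms of $R$ whose degree is equal to $a$ or is at least
$a+4$.

\begin{lemma}\label{Lem:zeta}
There is a $V_a$-valued $1$-form $\zeta$ on $\Pi$ such that $d\zeta=W_0|_\Pi$ outside a
compact set, and $\zeta=\eta_{F-R^0}$ where $y_{11}$ and $y_{22}$ are both large.
\end{lemma}

\paragraph{Proof.} By (\ref{Eq:branch}), $H^1({\mathbb T}^2,V_a)$ is the sum over $c$ of
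the lines
$$
H^0(S^1,\Sym^c)\otimes H^1(S^1,\Sym^c)\quad\mbox{and}\quad
H^1(S^1,\Sym^c)\otimes H^0(S^1,\Sym^c).
$$
The diagonal torus acts on them with weights $2c+2$ and $-2c-2$. It acts on $t^k$ with
weight $2(a+1-k)$. So $t^k$ restricts to a line of the first type with $c=a-k$ if
$k\leq a$, and to a line of the second type with $c=k-a-2$ if $k\geq a+2$. For odd $k$
the number $c$ is even.

The end $y_{11}\to\infty$ of $\cA_1\times\cA_1$ is homotopy equivalent to
$S^1\times\cA_1$. A line of the first type with even $c>0$ extends to this end, by the
Eisenstein series of weight $c+2$. The line of the second type with $c=0$ also extends.
Hence $\eta_{R-R^0}$ extends to this end as a closed form. In the same way
$\eta_{R^0}$ extends to the end $y_{22}\to\infty$. This defines $\zeta$ outside a compact
set. Now cut it off and average over the exchange of the two factors, which preserves
$\eta_{F-R^0}$. \qed

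\bigskip

Add to $W_0$ a compactly supported form so that its restriction to $\Pi$ becomes
$d\zeta$. By the relative Poincar\'e lemma, a second such correction, with zero
restriction to $\Pi$, makes it closed near $\Pi$. The differential of the resulting form
$W$ has compact support in $M$. So $W$ defines a class in $H^2(\d M,V_a)$.

We apply this construction to the odd period polynomials of the cusp forms of weights 18
and 22:
\begin{align*}
R={}&24(t+t^{15})-154(t^3+t^{13})+273(t^5+t^{11})-143(t^7+t^9),\\
R'={}&360(t+t^{19})-2366(t^3+t^{17})+4641(t^5+t^{15})\\
&-4182(t^7+t^{13})+1547(t^9+t^{11}).
\end{align*}
They satisfy (\ref{Eq:Lewis}) for $a=7$ and $a=9$, respectively. A prime will mark the
objects built from $R'$.

\subsection{The integral}

\begin{lemma}\label{Lem:formula}
Put $G=3R^0-2R(t)+R(t+1)$. Then $c(W,W')$ is a nonzero multiple of $\Phi_P(G,R')$.
\end{lemma}

\paragraph{Proof.} Represent $\rho$ by a closed form with a logarithmic singularity along
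$\Pi$. By Stokes' formula, $c(W,W')=\int_Md(W\wedge W')\wedge\rho$ is a sum of two terms.

The first term is the integral of $W\wedge W'\wedge\rho$ over a level set of $\det y$.
Integrate over ${\mathbb T}^3$ and use Lemmas~\ref{Lem:cup} and~\ref{Lem:rho}. We get a
nonzero multiple of the integral of $\Phi_P(dF\wedge dF')$ over the ideal triangle. Let
$$
\overline F=\frac{F(-1)+F(0)+F(\infty)}3=\frac{2R(t)-R(t+1)}3 .
$$
The function $F-\overline F$ is equivariant under the rotations of the triangle, so the
three sides contribute equally to Stokes' formula. Thus the first term is
$$
\alpha\int_\ell\Phi_P(F-\overline F,dF'),\qquad\alpha\neq0 .
$$

The second term is a multiple of the integral over $\Pi$ of $d\zeta\wedge d\zeta'$,
paired with $v_2$. By Stokes' formula and Lemmas~\ref{Lem:cup} and~\ref{Lem:zeta}, it is a
multiple of $\int_\ell\Phi_{t^3}(F-R^0,dF')$. On odd polynomials $\Phi_P=2\Phi_{t^3}$. So
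the second term is
$$
\alpha'\int_\ell\Phi_P(F-R^0,dF').
$$

The constants $\alpha,\alpha'$ do not depend on $F$. To compare them, add to $F$ an
equivariant function $F_1$ with compact support modulo $\GL_2(\Z)$. This changes $W$ by an
exact form, so $c(W,W')$ is unchanged. Hence
$(\alpha+\alpha')\int_\ell\Phi_P(F_1,dF')=0$. The two halves of $\ell$ contribute equally
to this integral. Since $\Phi_P(t,R')\neq0$, a bump function times $t$ gives an $F_1$ for
which the integral is not zero. Therefore $\alpha'=-\alpha$, and
$$
c(W,W')=\alpha\int_\ell\Phi_P(R^0-\overline F,dF')=\frac\alpha3\,\Phi_P(G,R').
$$
\qed

\paragraph{Proof of Proposition~\ref{Prop:period}.}
We have $R^0=24t^{15}-154t^{13}+273t^{11}-143t^7$. The coefficients of $G$ satisfy
$G_0=0$ and $G_{16-k}=-G_k$, and
$$
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
-G_k&48&360&2212&8918&21294&31031&25168
\end{array}
$$
The coefficient of $t^m$ in $8G\,dP/dt-3P\,dG/dt$ is
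$$
j_m=(19-3m)G_{m-1}+(60-6m)G_{m-2}+(41-3m)G_{m-3}.
$$
Only odd $m$ contribute to (\ref{Eq:B}). We have $j_1=0$ and $j_{20-m}=j_m$, and
$$
\begin{array}{c|cccc}
m&3&5&7&9\\ \hline
-j_m&5616&111392&499590&585442\\
760\,[R']_m\big/\binom{20}m&-4732/3&455/2&-41&7
\end{array}
$$
Therefore
$$
\Phi_P(G,R')=\frac{-8858304+25341680-20483190+4098094}{380}=\frac{4914}{19}.
$$
This number is not zero, and Lemma~\ref{Lem:formula} completes the proof. \qed

\begin{remark}
The formula of Lemma~\ref{Lem:formula} can be tested for $a=4$ and $a=6$. There
$H^2(\cA_2,V_a)\neq0$, and the integral vanishes for classes that extend to $M$. The
relevant polynomials are the even ones, $R=t^2(t^2-1)^3$ and $R'=(2t^4-t^2+2)R$. The
analogous sum is proportional to $44\cdot7/\binom{14}4-84\cdot11/\binom{14}6$, which is
indeed zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Belorousski} P.~Belorousski, {\em Chow rings of moduli spaces of pointed
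elliptic curves}, Ph.D. thesis, University of Chicago, 1998.

\bibitem{QQ} {\em A candidate for a new tautological relation on $\oM_{4,27}$ in Chow},
arXiv:2612.25496.

\bibitem{CKPPPS} S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen, A.~Pixton,
J.~Schmitt, {\em A new tautological relation on $\oM_{2,14}$ in cohomology},
arXiv:2611.17536.

\bibitem{CanLar} S.~Canning, H.~Larson, {\em On the Chow and cohomology rings of moduli
spaces of stable curves}, arXiv:2208.02357.

\bibitem{CDDSY} W.~Chen, E.~Deng, R.~Du, R.~Stanley, C.~Yan, {\em Crossings and nestings
of matchings and partitions}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{CGJZ} E.~Clader, S.~Grushevsky, F.~Janda, D.~Zakharov, {\em Powers of the theta
divisor and relations in the tautological ring}, Int. Math. Res. Not. (2018).

\bibitem{ClaJan} E.~Clader, F.~Janda, {\em Pixton's double ramification cycle relations},
Geom. Topol. 22 (2018).

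\bibitem{FulMac} W.~Fulton, R.~MacPherson, {\em A compactification of configuration
spaces}, Ann. of Math. 139 (1994).

\bibitem{GraPan} T.~Graber, R.~Pandharipande, {\em Constructions of nontautological
classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

\bibitem{Janda} F.~Janda, {\em Relations on $\oM_{g,n}$ via equivariant Gromov--Witten
theory of ${\mathbb P}^1$}, Algebr. Geom. 4 (2017).

\bibitem{Keel} S.~Keel, {\em Intersection theory of moduli space of stable $n$-pointed
curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem{KohZag} W.~Kohnen, D.~Zagier, {\em Modular forms with rational periods}, in:
Modular forms (Durham, 1983), Horwood, 1984.

\bibitem{OpenAI} OpenAI, {\em A high-arity counterexample to Pixton completeness in Chow},
preprint, September 2026, github.com/openai/math.

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, {\em Relations on $\oM_{g,n}$ via
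$3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

\bibitem{Pet1} D.~Petersen, {\em The structure of the tautological ring in genus one},
Duke Math. J. 163 (2014).

\bibitem{Pet2} D.~Petersen, {\em Cohomology of local systems on the moduli of principally
polarized abelian surfaces}, Pacific J. Math. 275 (2015), arXiv:1310.2508.

\bibitem{Pet3} D.~Petersen, {\em The Chow ring of a Fulton--MacPherson compactification},
arXiv:1506.05878.

\bibitem{PetTom} D.~Petersen, O.~Tommasi, {\em The Gorenstein conjecture fails for the
tautological ring of $\oM_{2,n}$}, Invent. Math. 196 (2014).

\bibitem{Pixton} A.~Pixton, {\em Conjectural relations in the tautological ring of
$\oM_{g,n}$}, arXiv:1207.1918.

\bibitem{Saito} M.~Saito, {\em Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem{Sundaram} S.~Sundaram, {\em On the combinatorics of representations of
$\Sp(2n,\C)$}, Ph.D. thesis, MIT, 1986.

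\bibitem{Tav1} M.~Tavakol, {\em The tautological ring of $M_{1,n}^{ct}$}, Ann. Inst.
Fourier 61 (2011).

\bibitem{Tav2} M.~Tavakol, {\em The tautological ring of the moduli space $M_{2,n}^{rt}$},
Int. Math. Res. Not. (2014).

\bibitem{Voevodsky} V.~Voevodsky, {\em A nilpotence theorem for cycles algebraically
equivalent to zero}, Int. Math. Res. Not. (1995).

\bibitem{Voisin} C.~Voisin, {\em Remarks on zero-cycles of self-products of varieties}, in:
Moduli of vector bundles, Dekker, 1996.

\end{thebibliography}

\end{document}
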